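\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\pt}{[\mathrm{pt}]}

\begin{document}

\title[The Hilbert--Chow conjecture over the integers]{On the Hilbert--Chow crepant resolution conjecture over the integers}
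\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruan's crepant resolution conjecture for Hilbert schemes of points on surfaces is known with complex coefficients. We show that it holds over $\BZ[1/6]$ for every projective surface and any number of points, and we find the exact denominators at the primes $2$ and $3$. It holds over $\BZ$ for all numbers of points if and only if the intersection form is even and the Euler characteristic is divisible by $12$. The proof rests on an infinite product formula for the three-point functions, indexed by dessins of genus $0$ and $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a smooth connected complex projective surface $S$. Counts of the rational curves contracted by the Hilbert--Chow morphism deform the cup product of $\Hilb_n(S)$ to a product $\cdot_q$. Ruan \cite{Ruan} conjectured that at $q=-1$ one obtains the Chen--Ruan ring \cite{CR} of the orbifold
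\[
\Sym_n(S)=[S^n/\Sigma_n].
\]
This is now a theorem. When $K_S$ is numerically trivial, it follows from the work of Lehn--Sorger \cite{LS2}, Fantechi--G\"ottsche \cite{FG} and Uribe \cite{Uri}. Li and Qin \cite{LQ2} proved it for simply connected surfaces, and Nesterov \cite{Nes} for all surfaces.

These results concern cohomology with rational or complex coefficients. We ask what remains true for the lattice
\[
H^*(\Hilb_n(S),\BZ)\subset H^*(\Hilb_n(S),\BQ),
\]
where integral cohomology is always taken modulo torsion. Both sides of the conjecture suggest that it should break down at every prime $p\leq n$. On the orbifold, the product counts covers weighted by the inverses of the orders of their automorphism groups. On the Hilbert scheme, the structure constants are rational functions of $q$, in general with poles at $q=-\zeta$ for roots of unity $\zeta\neq 1$ of order at most $n$; see \cite{OP,LL}. If $\zeta$ has order $p$, then this pole collides with $q=-1$ in characteristic $p$.

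It turns out that only the primes $2$ and $3$ matter, however large $n$ is. In Definition \ref{deflattice} we single out a lattice $H^*_\orb(\Sym_n(S),\BZ)$, spanned by explicit classes on the inertia stack. The orbifold product is taken with the usual sign that makes Ruan's isomorphism rational, see Section \ref{secorb}.

\begin{theorem}\label{main}
For every projective surface $S$ and every $n$, the product $\cdot_{-1}$ preserves $H^*(\Hilb_n(S),\BZ[1/6])$. The Nakajima--Grojnowski identification restricts to an isomorphism of graded $\BZ[1/6]$-algebras with perfect pairings,
\[
\big(H^*(\Hilb_n(S),\BZ[1/6]),\ \cdot_{-1}\big)\ \cong\ H^*_\orb(\Sym_n(S),\BZ[1/6]).
\]
\end{theorem}

In particular, Ruan's isomorphism can be reduced modulo any prime $p\geq5$. For $p\leq n$, the resulting Poincar\'e duality algebra over $\BF_p$ is not the cohomology of the inertia stack with $\BF_p$-coefficients, which is infinite-dimensional.

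\subsection{The primes $2$ and $3$}
Let $N_n(S)$ be the least positive integer such that $N_n(S)\,(\lambda_1\cdot_{-1}\lambda_2)$ is integral for all integral classes $\lambda_1,\lambda_2$ on $\Hilb_n(S)$. Thus the conjecture holds over a subring of $\BQ$ exactly when $N_n(S)$ is invertible in it. Write $\chi$ for the topological Euler characteristic of $S$.

\begin{theorem}\label{denominators}
We have $N_n(S)=2^a3^b$, where
\[
a=\begin{cases}0&\text{if the lattice }H^2(S,\BZ)\text{ is even},\\ \ord_2(n!)&\text{otherwise},\end{cases}
\qquad
b=\begin{cases}0&\text{if }3\mid\chi,\\ \ord_3(n!)&\text{otherwise}.\end{cases}
\]
\end{theorem}

The orbifold description gives the a priori bound $N_n(S)\mid n!$. So at each prime there is either no denominator at all, or the largest possible one. For example:
\begin{itemize}
\item $N_n(\p^2)$ is the $2$-part of $n!$;
\item $N_n(\p^1\times\p^1)$ is the $3$-part of $n!$;
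\item $N_n(S)=1$ for a sextic $S\subset\p^3$, although $K_S$ is ample.
\end{itemize}

\begin{corollary}\label{overZ}
Let $n\geq3$. Ruan's conjecture for $\Hilb_n(S)$ holds over $\BZ$ if and only if
\[
\alpha^2\equiv0 \pmod 2\quad\text{for all }\alpha\in H^2(S,\BZ),\qquad \chi\equiv0\pmod{12}.
\]
\end{corollary}

Every surface satisfies the congruences of Wu and Noether,
\[
\alpha^2\equiv K_S\cdot\alpha\pmod 2,\qquad K_S^2+\chi\equiv0\pmod{12}.
\]
The orbifold ring does not involve $K_S$, so the quantum corrections at $q=-1$ erase the canonical class from the cup product. By Corollary \ref{overZ}, the outcome is integral precisely when these two congruences survive the erasure.

\subsection{Methods}
We assemble a spanning set of the integral cohomology into exponential generating series. The logarithm of the three-point function of such series is a sum over dessins, that is, covers of $\p^1$ branched at three points. Only dessins of genus $0$ and $1$ contribute. Their automorphism groups have arbitrarily large orders, and all primes occur in the denominators of the logarithm.

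For most types of dessins these denominators cancel term by term. Two types remain: a sphere with two marked points, and a torus. Their large automorphism groups come from rotations and translations. We divide by these symmetries and resum the multiple covers. The result is a product formula, Theorem \ref{product}, whose only possibly non-integral factors are
\[
(1-m)^{\alpha\cdot\alpha'/|\Aut|}\qquad\text{and}\qquad\prod_{l\geq1}(1-m^l)^{-\chi/|\Aut|}.
\]
Here $m$ is a signed monomial, and $\Aut$ is the residual automorphism group. It has order at most $2$ for the sphere and order dividing $12$ for the torus. This is the origin of the two congruences.

\subsection{Earlier work and scope}
For the affine plane, where there are no non-equivariant quantum corrections, Lehn and Sorger \cite{LS1} described the cohomology ring over $\BZ$. Qin and Wang \cite{QW} and Li and Qin \cite{LQ1} found an integral basis of $H^*(\Hilb_n(S))$ when $b_1(S)=0$. Our orbifold lattice is modelled on that basis, and the expectation that it has an orbifold counterpart is expressed in the introduction of \cite{QW}. For K3 surfaces, Kapfer \cite{Kap} computed cup products in this basis from the Lehn--Sorger model. In that case $\cdot_{-1}$ is the cup product, so its integrality is automatic, and Theorem \ref{product} gives its structure constants in closed form. The resummation of torus covers into an Euler product is familiar from \cite{DMVV}.

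The theorem of \cite{LQ2,Nes} is an input to our proof. Our results are an arithmetic refinement of it. They do not reach the larger problem raised in \cite{Nes}, the conjecture in non-exceptional curve classes, and they say nothing about torsion. If the integral cohomology of $S$ has no torsion, then neither does that of $\Hilb_n(S)$, by \cite{Tot}.

\subsection{Conventions}
For a subring $R\subset\BQ$, the notation $H^*(-,R)$ stands for the $R$-span of the integral lattice. Operators and multilinear forms are extended to coefficients in a supercommutative ring by the Koszul sign rule. We put $e=\mathrm c_2(S)$, so that $\int_Se=\chi$.

\section{Preliminaries}

\subsection{Nakajima--Grojnowski classes}
By \cite{Nak,Gro}, applying raising operators to the vacuum identifies
\[
\CF:=\bigoplus_{n\geq0}H^*(\Hilb_n(S),\BQ)
\]
with the free supercommutative algebra on symbols $a_k(\gamma)$, which are indexed by $k\geq1$ and are linear in $\gamma\in H^*(S,\BQ)$. The symbol $a_k(\gamma)$ has \emph{weight} $k$, and $H^*(\Hilb_n(S),\BQ)$ is the part of weight $n$. Juxtaposition of elements of $\CF$ always means this free product, and we also write $a_k(\gamma)$ for the operator of multiplication by $a_k(\gamma)$. Its adjoint for the intersection pairing is the superderivation
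\begin{equation}\label{pairing}
a_l(\gamma')\mapsto(-1)^{k-1}k\,\delta_{kl}\int_S\gamma\gamma'.
\end{equation}
For $\gamma\in H^*(S,\BQ)$ and $\alpha\in H^2(S,\BQ)$, we set
\[
\theta_k(\gamma):=\frac{a_k(\gamma)}{k},\qquad
\sum_{m\geq0}h_m(\alpha)y^m:=\exp\Big(\sum_{k\geq1}\theta_k(\alpha)y^k\Big).
\]
The unit class of $\Hilb_n(S)$ is $a_1(1)^n/n!$.

\subsection{Tautological classes}
Let $\mathcal Z\subset\Hilb_n(S)\times S$ be the universal subscheme, and let $\pi_1,\pi_2$ be the projections of the product. Put
\[
\gamma^{[n]}:=\pi_{1*}\big(\ch(\CO_{\mathcal Z})\cup\pi_2^*(\mathrm{td}(S)\,\gamma)\big).
\]
Denote by $\gamma^{[\bullet]}$ and $\partial$ the operators on $\CF$ given in weight $n$ by cup product with $\gamma^{[n]}$ and with $\mathrm c_1(\CO^{[n]})$. We need two results of Lehn \cite{Lehn}, the first of which was extended to arbitrary classes by Li, Qin and Wang \cite{LQW}; see \cite[Section 3]{LS2}. For all $\gamma,\gamma'$ we have
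\begin{equation}\label{lehn1}
[\gamma^{[\bullet]},a_1(\gamma')]=\exp(\ad\partial)\,a_1(\gamma\gamma'),
\end{equation}
and $[\partial,a_1(1)]$ is the derivation of $\CF$ given by
\begin{equation}\label{lehn2}
a_k(\gamma)\mapsto-k\,a_{k+1}(\gamma).
\end{equation}

\subsection{Orbifold cohomology}\label{secorb}
The locus in $S^n$ fixed by $\sigma\in\Sigma_n$ is a product of copies of $S$ indexed by the cycles of $\sigma$. A class $\lambda\in H^*_\orb(\Sym_n(S),\BQ)$ is a $\Sigma_n$-invariant collection of classes
\[
\lambda_\sigma\in H^*((S^n)^\sigma,\BQ),\qquad\sigma\in\Sigma_n.
\]
The Nakajima--Grojnowski identification
\begin{equation}\label{ident}
H^*(\Hilb_n(S),\BQ)\cong H^*_\orb(\Sym_n(S),\BQ)
\end{equation}
is as follows. The $\sigma$-component of $\theta_{k_1}(\gamma_1)\cdots\theta_{k_\ell}(\gamma_\ell)$ is the sum of $\gamma_1\otimes\dots\otimes\gamma_\ell$ over all numberings of the cycles of $\sigma$ by $1,\dots,\ell$ in which the $i$-th cycle has length $k_i$. Under (\ref{ident}), the product of $\CF$ becomes induction from $\Sigma_m\times\Sigma_n$ to $\Sigma_{m+n}$.

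Let $\sigma_1\sigma_2\sigma_3=1$, and let $B$ run through the orbits of the group $\langle\sigma_1,\sigma_2\rangle$ on $\{1,\dots,n\}$. Each $B$ defines a connected cover of $\p^1$, whose genus $g(B)$ is given by
\begin{equation}\label{RH}
2-2g(B)=\sum_{j=1}^3\#\{\text{cycles of }\sigma_j\text{ in }B\}-|B|.
\end{equation}
The common fixed locus $(S^n)^{\sigma_1,\sigma_2}$ is a product of copies of $S$ indexed by the orbits. Define
\begin{equation}\label{threepoint}
\langle\lambda_1,\lambda_2,\lambda_3\rangle:=\frac1{n!}\sum_{\sigma_1\sigma_2\sigma_3=1}\ \int_{(S^n)^{\sigma_1,\sigma_2}}\lambda_{1,\sigma_1}\lambda_{2,\sigma_2}\lambda_{3,\sigma_3}\bigotimes_B(-1)^{|B|-1}(-e)^{g(B)}.
\end{equation}

Without the signs, this is the Chen--Ruan three-point function \cite[Section 3]{FG}, \cite{Uri}. By (\ref{RH}), the signs are what one gets on multiplying each $\sigma$-component by $(-\sqrt{-1})^{\mathrm{age}(\sigma)}$, where the age is $n$ minus the number of cycles. In \cite{Nes} this factor is included in the identification. Following \cite{LS2,FG}, we absorb it in the ring structure instead. So for us the orbifold product is the one with three-point function (\ref{threepoint}) and pairing $\langle\lambda_1,\lambda_2,1\rangle$. This pairing agrees with the intersection pairing of $\Hilb_n(S)$.

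\subsection{Quantum cohomology}
The product $\cdot_q$ is defined by
\[
\int_{\Hilb_n(S)}(\lambda_1\cdot_q\lambda_2)\cup\lambda_3=\sum_{d\geq0}\langle\lambda_1,\lambda_2,\lambda_3\rangle_{0,d}\,q^d,
\]
where the coefficients are the genus $0$ Gromov--Witten invariants in $d$ times the primitive exceptional curve class. We use Ruan's conjecture in the following form.

\begin{theorem}[{\cite{LQ2} for simply connected $S$, \cite[Theorems 1 and 3]{Nes} in general}]\label{CRC}
The series above is the expansion of a rational function which is regular at $q=-1$. Under \textup{(\ref{ident})}, its value there is \textup{(\ref{threepoint})}.
\end{theorem}

\section{Integral classes}

\subsection{The orbifold lattice}

\begin{definition}\label{deflattice}
Let $\bigoplus_nH^*_\orb(\Sym_n(S),\BZ)$ be the subring generated, under induction, by the following classes:
\begin{enumerate}
\item the unit classes of the components of the inertia stacks;
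\item the class $\gamma$ on the component of $k$-cycles of $\Sym_k(S)$, for $\gamma\in H^1(S,\BZ)$;
\item the class equal to $\alpha\otimes\dots\otimes\alpha$ on every component of the inertia stack of $\Sym_m(S)$, for $\alpha\in H^2(S,\BZ)$;
\item the class $k\gamma$ on the component of $k$-cycles of $\Sym_k(S)$, for $\gamma$ in $H^3(S,\BZ)$ or $H^4(S,\BZ)$.
\end{enumerate}
\end{definition}

Under (\ref{ident}), this is the subring $M\subset\CF$ generated by
\begin{equation}\label{generators}
\frac{\theta_k(1)^m}{m!},\qquad\theta_k(\gamma)\ \ (\deg\gamma=1),\qquad h_m(\alpha),\qquad a_k(\gamma)\ \ (\deg\gamma\geq3),
\end{equation}
with $\alpha$ and $\gamma$ integral. Let
\[
L:=\bigoplus_{n\geq 0}H^*(\Hilb_n(S),\BZ)\subset\CF.
\]

\begin{proposition}\label{lattice}
We have $M=L$.
\end{proposition}

For $b_1(S)=0$, this is the basis theorem of \cite{QW,LQ1}. Since we allow odd cohomology, we include a proof.

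\subsection{Chern classes}
Let $T$ be a circle, and let $\tau$ generate $H^1(T,\BZ)$. The next lemma is Lehn's formula \cite[Theorem 4.6]{Lehn} applied to topological line bundles on $S\times T$, and the argument is his.

\begin{lemma}\label{chern}
For $\xi\in H^2(S\times T,\BZ)$, every weight component of
\[
F(\xi):=\exp\Big(\sum_{k\geq1}(-1)^{k-1}\theta_k(1+\xi)\Big)
\]
lies in $L\otimes H^*(T,\BZ)$.
\end{lemma}

\begin{proof}
Choose a topological line bundle $\mathcal L$ with first Chern class $\xi$. Let $\mathcal L^{[n]}\in K^0(\Hilb_n(S)\times T)$ be the pushforward of $[\CO_{\mathcal Z}]\cdot\mathcal L$ along $S$. By the topological Riemann--Roch theorem, $\ch(\mathcal L^{[n]})=\exp(\xi)^{[n]}$. The total Chern class $C_n$ of $\mathcal L^{[n]}$ is integral, so it suffices to show that $\sum_nC_n=F(\xi)$.

Regard $\ch_j(\mathcal L^{[n]})$ and $C_n$, for varying $n$, as cup product operators $\ch_j$ and $\mathsf C$. They commute with $\partial$. Represent the operator $(\ad\partial)^ma_1(\gamma)$ by the symbol $z^m\gamma$. By (\ref{lehn1}), the operation $\ad(\ch_j)$ multiplies symbols by $(\xi+z)^j/j!$. Since
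\[
\mathsf C=\exp\Big(\sum_{j\geq1}(-1)^{j-1}(j-1)!\,\ch_j\Big),
\]
conjugation by $\mathsf C$ multiplies symbols by $1+\xi+z$. Hence
\[
P:=\mathsf C\,a_1(1)\,\mathsf C^{-1}=a_1(1+\xi)+[\partial,a_1(1)].
\]
As $C_n=\mathsf C(a_1(1)^n/n!)$, we obtain $nC_n=PC_{n-1}$. On the other hand, (\ref{lehn2}) gives
\[
P\,F(\xi)=\Big(\sum_{k\geq1}(-1)^{k-1}a_k(1+\xi)\Big)F(\xi)=\sum_{n\geq 1} nF(\xi)_n,
\]
where $F(\xi)_n$ is the component of weight $n$. So $C_n$ and $F(\xi)_n$ satisfy the same recursion, and both equal $1$ for $n=0$.
\end{proof}

\subsection{Proof of Proposition \ref{lattice}}
We use three facts from \cite[Section 3]{QW}, proved there for an arbitrary projective surface:
\begin{itemize}
\item $a_k(\gamma)\in L$ for integral $\gamma$;
\item $L$ is a subring of $\CF$;
\item $\theta_k(1)^m/m!\in L$.
\end{itemize}
Since $L$ is a ring and $F(\xi)$ has constant term $1$, Lemma \ref{chern} shows that $F(0)F(\xi)^{-1}$ is integral. Multiplying its weight $n$ component by $(-1)^n$, we find that $\exp(\sum_k\theta_k(\xi))$ is integral. The choice $\xi=\alpha$ gives $h_m(\alpha)\in L$. The choice $\xi=\tau\gamma$ with $\gamma\in H^1(S,\BZ)$ gives $\theta_k(\gamma)\in L$. Thus $M\subset L$.

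For the converse, choose dual bases $\{\beta_r\}$ of $H^1(S,\BZ)$ and $\{\beta_r^\vee\}$ of $H^3(S,\BZ)$, and dual bases $\{\alpha_s\}$, $\{\alpha_s^\vee\}$ of $H^2(S,\BZ)$. For a partition $\nu$, let $s_\nu(\alpha)\in\CF$ be the Schur function with $a_k(\alpha)$ substituted for the $k$-th power sum. It is an integral polynomial in the $h_m(\alpha)$, so it lies in $M$. The products
\begin{equation}\label{basis}
\prod_k\frac{\theta_k(1)^{m_k}}{m_k!}\ \prod_{k,r}\theta_k(\beta_r)^{i_{k,r}}\ \prod_ss_{\nu_s}(\alpha_s)\ \prod_{k,r}a_k(\beta_r^\vee)^{j_{k,r}}\ \prod_ka_k(\pt)^{l_k},
\end{equation}
with $i_{k,r},j_{k,r}\in\{0,1\}$, form a basis of $\CF$ contained in $M$. Replacing $\alpha_s$ by $\alpha_s^\vee$ gives a second such basis.

The intersection matrix of the two bases is a signed permutation matrix. Indeed, by (\ref{pairing}), the classes $\theta_k(1)$ and $\theta_k(\beta_r)$ are dual up to sign to $a_k(\pt)$ and $a_k(\beta_r^\vee)$. On the Schur factors, (\ref{pairing}) is the Hall pairing composed with the involution that transposes partitions \cite[I.2--I.4]{Mac}.

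A class in $L$ pairs integrally with the second basis, because $M\subset L$. It therefore has integral coordinates in the basis (\ref{basis}). This proves $L\subset M$. \qed

\section{Product formula}

\subsection{Generating series}
An \emph{alphabet} is a finite set $V$ of letters. Each letter $v$ comes with a class $\gamma_v\in H^{d(v)}(S,\BZ)$, and we require $\gamma_v=1$ if $d(v)=0$. If $d(v)\neq2$, the letter also comes with a \emph{level} $k(v)\geq1$.

Let $\Lambda_V$ be the supercommutative ring generated by the letters, where $v$ has the parity of $d(v)$, subject to
\[
v^2=0\qquad\text{for }d(v)\in\{1,3,4\}.
\]
It is a free $\BZ$-module with a basis of monomials. Define even elements of $\Lambda_V\otimes H^*(S,\BZ)$ by
\[
u_k(v):=\begin{cases}
v\,\gamma_v&\text{if }d(v)\leq1\text{ and }k(v)=k,\\
v^k\,\gamma_v&\text{if }d(v)=2,\\
k\,v\,\gamma_v&\text{if }d(v)\geq3\text{ and }k(v)=k,\\
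0&\text{otherwise},
\end{cases}
\]
and put
\[
E(V):=\exp\Big(\sum_{v\in V}\sum_{k\geq1}\theta_k(u_k(v))\Big).
\]
The series $E(V)$ is a product over the letters. With $k=k(v)$, the factor of $v$ is
\[
\sum_mv^m\frac{\theta_k(1)^m}{m!},\qquad1+v\,\theta_k(\gamma_v),\qquad\sum_mv^mh_m(\gamma_v),\qquad1+v\,a_k(\gamma_v),
\]
for $d(v)=0$, $d(v)=1$, $d(v)=2$ and $d(v)\geq3$ respectively. Comparing with (\ref{generators}), we see that the coefficients of monomials in the series $E(V)$, for varying $V$, span $M=L$.

Take three disjoint alphabets $V_1,V_2,V_3$, and let $\Lambda$ be the ring of their union. Set
\[
Z:=\sum_{n\geq0}t^n\,\langle E(V_1)_n,E(V_2)_n,E(V_3)_n\rangle\ \in\ (\Lambda\otimes\BQ)[\![t]\!].
\]
Up to sign, the coefficients of $Z$ are the three-point functions of the spanning classes. The pairing on $H^*(\Hilb_n(S),\BZ)$ is unimodular, so Theorem \ref{CRC} and Proposition \ref{lattice} give the following.

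\begin{lemma}\label{reduction}
The number $N_n(S)$ is the least common denominator of the coefficients of $t^n$ in the series $Z$, taken over all triples of alphabets. It divides $n!$.
\end{lemma}

The last assertion follows from (\ref{threepoint}), since the classes of Definition \ref{deflattice} and their induction products are integral on each fixed locus.

\subsection{Coloured dessins}
Fix three points $p_1,p_2,p_3\in\p^1$. A \emph{dessin} is a connected smooth projective curve $C$ with a finite map $f\colon C\to\p^1$, unramified away from these points. Its \emph{vertices} are the points over $p_1,p_2,p_3$. We write $k_x$ for the ramification index at a vertex $x$.

A \emph{colouring} assigns to each vertex $x$ over $p_j$ a letter $v_x\in V_j$, such that either $d(v_x)=2$ or $k(v_x)=k_x$. For a coloured dessin $D$, let $\Aut(D)$ be the group of automorphisms of $C$ that preserve $f$ and the colouring. If $D$ has degree $n$ and genus $g$, define
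\[
w(D):=(-1)^{n-1}t^n\int_S(-e)^g\prod_xu_{k_x}(v_x)\ \in\ \Lambda[t].
\]
All factors are even, so their order is irrelevant.

\begin{lemma}\label{log}
We have
\[
\log Z=\sum_D\frac{w(D)}{|\Aut(D)|},
\]
where $D$ runs through the isomorphism classes of coloured dessins.
\end{lemma}

\begin{proof}
By the description of (\ref{ident}), the $\sigma$-component of $E(V_j)_n$ is
\[
\bigotimes_{c}\ \sum_{v\in V_j}u_{|c|}(v),
\]
where $c$ runs through the cycles of $\sigma$. Hence the term of $(\sigma_1,\sigma_2,\sigma_3)$ in (\ref{threepoint}) is a product over the orbits $B$, and each factor depends only on the restriction of the triple to $B$. By the exponential formula, $\log Z$ is the same sum restricted to transitive triples.

Transitive triples up to conjugation are dessins, with cycles corresponding to vertices. Expanding the sums over letters produces the colourings. By the orbit--stabiliser formula, a coloured dessin $D$ of degree $n$ arises from $n!/|\Aut(D)|$ coloured triples.
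\end{proof}

Call a vertex \emph{marked} if $d(v_x)>0$. The integral defining $w(D)$ vanishes unless $4g+\sum_xd(v_x)=4$. This leaves three types of coloured dessins:
\begin{itemize}
\item[(A)] $g=0$, and the degrees at the marked vertices are $(4)$, $(3,1)$, $(2,1,1)$ or $(1,1,1,1)$;
\item[(B)] $g=0$, and the degrees at the marked vertices are $(2,2)$;
\item[(C)] $g=1$, and no vertex is marked.
\end{itemize}

\subsection{Dessins of type A}

\begin{lemma}\label{typeA}
If $D$ is of type \textup{A}, then $w(D)/|\Aut(D)|$ belongs to $\Lambda[t]$ and has square zero.
\end{lemma}

\begin{proof}
The weight is an integer multiple of a monomial which contains a letter of degree $1$, $3$ or $4$. So its square is zero.

In the cases $(4)$ and $(3,1)$, there is a unique vertex $x$ with $d(v_x)\geq3$, and $\Aut(D)$ fixes it. The order of a group of deck transformations fixing $x$ divides $k_x$. By the definition of $u_{k_x}(v_x)$, the weight is divisible by $k_x$.

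Consider the cases $(2,1,1)$ and $(1,1,1,1)$. If two vertices carry the same odd letter, then $w(D)=0$. Otherwise the marked vertices carry distinct letters. Then $\Aut(D)$ fixes at least three points of $C\cong\p^1$ and is trivial.
\end{proof}

\subsection{Dessins of types B and C}
For $D$ of type B or C and of degree $n$, put
\[
m(D):=(-t)^n\prod_{x\text{ unmarked}}v_x\prod_{x\text{ marked}}v_x^{k_x}.
\]
In type B, let $\alpha_D,\alpha'_D\in H^2(S,\BZ)$ be the classes at the two marked vertices. Then
\begin{equation}\label{weights}
w(D)=\begin{cases}-(\alpha_D\cdot\alpha'_D)\,m(D)&\text{in type B},\\ \chi\,m(D)&\text{in type C}.\end{cases}
\end{equation}

Let $C^\circ$ be the complement of the marked vertices. It is a torsor under a commutative group $G(D)$ of automorphisms of $C$. In type B, this is the group $\BC^*$ of automorphisms that fix both marked vertices. In type C, it is the group of translations. Set
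\[
\Aut^\circ(D):=\Aut(D)\cap G(D),
\]
and call $D$ \emph{primitive} if this group is trivial.

\begin{lemma}\label{aut}
Let $D$ be primitive. In type \textup{B}, we have $|\Aut(D)|\leq2$, and equality implies $\alpha_D=\alpha_D'$. In type \textup{C}, the order of $\Aut(D)$ divides $12$.
\end{lemma}

\begin{proof}
In type B, the group acts faithfully on the two marked vertices, and it can exchange them only if they carry the same letter. In type C, it embeds in the quotient of $\Aut(C)$ by translations, which has order $2$, $4$ or $6$.
\end{proof}

\begin{lemma}\label{covers}
Put $c(r)=1$ in type \textup{B} and $c(r)=\sum_{s\mid r}s$ in type \textup{C}. For each of the two types,
\[
\sum_D\frac{w(D)}{|\Aut(D)|}=\sum_{D_0\text{ \rm primitive}}\frac{w(D_0)}{|\Aut(D_0)|}\sum_{r\geq1}\frac{c(r)}{r}\,m(D_0)^{r-1}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Aut^\circ(D)$ be a subgroup of order $r$. It acts freely on $C^\circ$ and fixes the marked vertices. So on passing to $C/\Gamma$, the unmarked vertices keep their ramification indices and are identified in groups of $r$, while the indices of the marked vertices are divided by $r$. Letters of degree $2$ have no level, so the colouring descends. We obtain a coloured dessin $D/\Gamma$ of the same type, with the same classes at the marked vertices, and
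\begin{equation}\label{power}
m(D)=m(D/\Gamma)^r.
\end{equation}

We have $G(D/\Gamma)=G(D)/\Gamma$, and an element of $G(D)$ preserves the map and the colouring if and only if its image does. Hence
\[
\Aut^\circ(D/\Gamma)=\Aut^\circ(D)/\Gamma.
\]
Thus $D/\Gamma$ is primitive exactly when $\Gamma=\Aut^\circ(D)$.

Conversely, let $D_0$ be primitive, and let $C^\circ\to C_0^\circ$ be a connected finite \'etale cover. Its smooth completion, with the pulled back colouring, is a coloured dessin $D$ of the same type. The cover is Galois, and its group $\Gamma$ lies in $G(D)$. Therefore $D_0=D/\Gamma$ and $\Gamma=\Aut^\circ(D)$.

It follows that the groupoid of dessins of the given type is equivalent to the groupoid of pairs, consisting of a primitive dessin $D_0$ and a connected finite \'etale cover of $C_0^\circ$. Covers of degree $r$ correspond to subgroups of index $r$ in $\BZ$ or in $\BZ^2$. There are $c(r)$ of them, each with $r$ automorphisms. So the sum of $1/|\Aut(D)|$ over the dessins of degree $r$ over $D_0$ is
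\[
\frac{c(r)}{r\,|\Aut(D_0)|}.
\]
Together with (\ref{weights}) and (\ref{power}), this gives the claim.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{product}
For every projective surface and every triple of alphabets, $Z=Z_AZ_BZ_C$, where
\begin{align*}
Z_A&=\prod_{D\text{ \rm of type A}}\Big(1+\frac{w(D)}{|\Aut(D)|}\Big)\ \in\ \Lambda[\![t]\!],\\
Z_B&=\prod_{D\text{ \rm primitive of type B}}\big(1-m(D)\big)^{\alpha_D\cdot\alpha_D'/|\Aut(D)|},\\
Z_C&=\prod_{D\text{ \rm primitive of type C}}\ \prod_{l\geq1}\big(1-m(D)^l\big)^{-\chi/|\Aut(D)|}.
\end{align*}
\end{theorem}

\begin{proof}
There are finitely many coloured dessins in each degree, so the products converge $t$-adically. Exponentiate Lemma \ref{log}. In type A, use Lemma \ref{typeA}. In types B and C, use Lemma \ref{covers}, formula (\ref{weights}), and the identities
\[
\sum_{r\geq1}\frac{m^r}r=-\log(1-m),\qquad\sum_{r\geq1}\Big(\sum_{s\mid r}s\Big)\frac{m^r}r=-\sum_{l\geq1}\log(1-m^l).\qedhere
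\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{denominators}}

\subsection{Primes without denominators}\label{good}
If $c\in\BZ_{(p)}$, then all binomial coefficients $\binom cj$ lie in $\BZ_{(p)}$. By Theorem \ref{product} and Lemma \ref{aut}, every series $Z$ is therefore $p$-integral as soon as
\begin{equation}\label{criterion}
\frac{\alpha^2}2\in\BZ_{(p)}\quad\text{for all }\alpha\in H^2(S,\BZ),\qquad\text{and}\qquad\frac\chi{12}\in\BZ_{(p)}.
\end{equation}
In that case $p\nmid N_n(S)$, by Lemma \ref{reduction}.

Condition (\ref{criterion}) holds for all $p\geq5$. Together with Theorem \ref{CRC} and Proposition \ref{lattice}, this proves Theorem \ref{main}.

It also holds for $p=3$ if $3\mid\chi$. Finally, suppose that $H^2(S,\BZ)$ is even. By Wu's formula, $K_S\cdot\alpha$ is even for all $\alpha$. The lattice is unimodular, so $K_S$ is divisible by $2$ in it. Hence $4\mid K_S^2$, and Noether's formula gives
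\begin{equation}\label{four}
4\mid\chi.
\end{equation}
So (\ref{criterion}) holds for $p=2$.

\subsection{A valuation}
Since $N_n(S)\mid n!$, it remains to exhibit, in each of the two remaining cases, a coefficient of $t^n$ with valuation $-\ord_p(n!)$. Write
\[
n=pj+r,\qquad0\leq r<p,
\]
so that $\ord_p(n!)=\ord_p((pj)!)$. If $c$ is an integer prime to $p$, then for all $i\geq 0$
\begin{equation}\label{binomial}
\ord_p\binom{c/p}{i}=-i-\ord_p(i!)=-\ord_p((pi)!).
\end{equation}

In both cases we take
\[
V_1=\{x_1,x_1'\},\qquad V_2=\{x_2,x_2'\},\qquad V_3=\{y,\epsilon_1,\dots,\epsilon_r\}.
\]
The letters $x_1,x_2$ have degree $0$ and level $p$. The letters $x_1',x_2'$ have degree $0$ and level $1$. The letters $\epsilon_i$ carry the class $\pt$ and have level $1$. The letter $y$ is specified below.

\subsection{The prime $2$}
Suppose that $\alpha^2$ is odd, and let $y$ carry the class $\alpha$. Every vertex over $p_3$ is marked, so there are no dessins of type C. A dessin of type A has a single vertex over $p_3$, coloured by some $\epsilon_i$. It thus has degree $1$ and weight $t\,x_1'x_2'\epsilon_i$.

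A dessin of type B and degree $d$ has two vertices over $p_3$. By (\ref{RH}), it has $d$ vertices over $p_1$ and $p_2$ together. Their indices are at most $2$, so they all equal $2$. The monodromy group is then a transitive group generated by two fixed-point-free involutions. Such a group is dihedral and acts regularly, whence $|\Aut(D)|=d$. By Lemma \ref{aut}, the only primitive dessin is the one of degree $2$. Therefore
\[
Z=(1-t^2x_1x_2y^2)^{\alpha^2/2}\prod_{i=1}^r(1+t\,x_1'x_2'\epsilon_i).
\]
One of the coefficients of $t^n$ is $\pm\binom{\alpha^2/2}{j}$. By (\ref{binomial}), its valuation is $-\ord_2(n!)$.

\subsection{The prime $3$}
Suppose that $3\nmid\chi$, and let $y$ have degree $0$ and level $3$. There are no dessins of type B.

By (\ref{RH}), a dessin of type C and degree $d$ has $d$ vertices. Their indices are at most $3$, so they all equal $3$. The dessin thus corresponds to a torsion-free subgroup of the triangle group of signature $(3,3,3)$, which is $\BZ^2\rtimes\BZ/3$. Every element outside $\BZ^2$ has order $3$, so the subgroup lies in $\BZ^2$. Hence the only primitive dessin is the cyclic triple cover, which has three automorphisms. With $m=-t^3x_1x_2y$, we get
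\[
Z=Z_A\prod_{l\geq1}(1-m^l)^{-\chi/3}=:Z_A\sum_{i\geq0}P_i\,m^i.
\]

The number $P_i$ is a sum of terms $\pm\prod_l\binom{-\chi/3}{i_l}$ with $\sum_ll\,i_l=i$. Put $s=\sum_li_l$. By (\ref{binomial}), such a term has valuation
\[
-\sum_l\ord_3((3i_l)!)\ \geq\ -\ord_3((3s)!).
\]
The term with $i_1=i$ has valuation $-\ord_3((3i)!)$, and all other terms have $s<i$. Since $\ord_3((3s)!)$ is strictly increasing in $s$, it follows that
\[
\ord_3(P_i)=-\ord_3((3i)!).
\]

Now consider the coefficient of
\[
m^j\prod_{i=1}^r(t\,x_1'x_2'\epsilon_i)
\]
in $Z$. The series $Z_A$ is integral. Its only factors that do not involve $y$ come from dessins of degree $1$, and these factors are $1+t\,x_1'x_2'\epsilon_i$. So the coefficient equals $P_j$ plus an integral combination of the $P_i$ with $i<j$. Its valuation is $-\ord_3((3j)!)=-\ord_3(n!)$.

This completes the proof of Theorem \ref{denominators}. For $n\geq3$, both $2$ and $3$ divide $n!$, so Corollary \ref{overZ} follows from Theorem \ref{denominators} and (\ref{four}). \qed

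\begin{remark}
The signs in (\ref{threepoint}) play no role in the denominators. Dropping them replaces $-t$ by $t$ in $m(D)$, changes the sign of the exponents in $Z_B$, and changes some signs in $Z_A$. So Theorem \ref{denominators} also gives the denominators of the original Chen--Ruan product on the lattice of Definition \ref{deflattice}.
\end{remark}

\end{document}
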